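# Multi-Criteria Metric TSP Below 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $k$-criteria metric traveling salesman problem, every edge has $k$ costs and the task is to approximate the Pareto set of tours. The best known ratio for general fixed $k$ has been $2+\varepsilon$ since 2006, and no ratio below 2 was known even for $k=2$. For every fixed $k$ we give a deterministic polynomial-time algorithm with ratio $3/2-10^{-36}$. It also applies to the path version.

## 1. Introduction

An instance consists of a connected undirected multigraph $G=(V,E)$, costs $c:E\to\mathbb Q_{\ge0}^k$, and vertices $s,t$, possibly equal. A *tour* is the edge multiset of an $s$–$t$ walk that visits every vertex. It is *closed* if $s=t$. A set of tours is an *$\alpha$-approximate Pareto set* if, for every tour $H$, it contains a tour $F$ with $c_i(F)\le\alpha\,c_i(H)$ for all $i$.

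If $G$ is complete and every $c_i$ is a metric, a tour can be shortcut to a Hamiltonian cycle or path without increasing any cost. The usual $k$-criteria metric TSP is therefore a special case.

### Previous results

For one criterion, the ratio $3/2$ of Christofides and Serdyukov was improved to $3/2-10^{-36}$ by Karlin, Klein and Oveis Gharan, using the max-entropy algorithm [KKO21, KKO22, KKO23]. The constant has since been sharpened; see [GKL] and the references in [L+].

For several criteria, the best known results are the following.

- Manthey and Ram [MR] obtained $2+\varepsilon$ for any fixed number of metrics.
- For $k=2$, Glaßer, Reitwießner and Witek [GRW09] obtained a deterministic ratio 2, and randomized ratios $(3/2+\varepsilon,\,2)$ and $(3/2,\,2+\varepsilon)$ in the two objectives. They also introduced the multigraph model above.
- Weighted sums of the objectives give $3/2+\varepsilon$ in a weaker sense: each tour is approximated by a convex combination of tours [DY, HRT].

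To my knowledge, no algorithm with ratio below 2 in all objectives was known for any $k\ge2$.

### New result

**Theorem 1.** For every fixed $k$, a $(3/2-10^{-36})$-approximate Pareto set of tours can be computed in deterministic polynomial time.

We prove a more general statement, Theorem 2 below. It shows that any sharper analysis of the max-entropy algorithm that is valid on the whole subtour polytope transfers to $k$ criteria, with an arbitrarily small loss.

### Method

We start from the idea that Glaßer, Reitwießner and Witek [GRW11] used for maximization problems. They balance many small, incomparable alternatives with the multi-color Beck–Fiala theorem, and handle the few large ones by brute force.

In our setting the obstacle is more than a few heavy edges. Join two vertices by three disjoint paths of $n$ edges, and let objective $i$ charge $1/n$ for each edge of path $i$. The all-ones vector has value at least 2 on every cut and costs $(1,1,1)$. Yet every closed tour doubles all but at most one edge of some path. So the natural LP has gap 2 even when all edges are tiny.

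We therefore guess a partition of the vertices into constantly many regions, together with the constantly many tour edges between them (Section 6). The regions are of two kinds.

- In a *light* region the tour is cheap. We solve the region for many weighted sums of the objectives, and Beck–Fiala selects one solution per region.
- A *compact* region has tiny diameter. There Beck–Fiala can mix different parity-correcting matchings at negligible cost (Section 3). This requires one spanning tree that is good for all weighted sums at once, which we construct in Section 4.

### Notation

Vector inequalities are componentwise. A scalar added to a vector is added to every coordinate. For $y\ge0$ we write $\|y\|=\sum_i y_i$.

Metrics may contain zero distances. For an edge multiset $F$, $\operatorname{odd}(F)$ is its set of odd-degree vertices and $F[U]$ consists of its edges inside $U$. The number of its edges leaving $U$ is $\partial_F(U)$. Edges are always counted with multiplicity, and all parameters are chosen rational.

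## 2. The two results we use

### Max-entropy trees

For $|U|\ge3$, the *subtour polytope* $P(U)$ consists of the nonnegative vectors $x$ on pairs of $U$ that have degree 2 at every vertex and value at least 2 on every cut.

Let $G_x$ be the support graph of $x$ with one vertex split into two copies, each receiving a copy of every incident edge. Identifying the two copies turns a spanning tree $T$ of $G_x$ into a connected spanning multiset of pairs of $U$. We evaluate lengths and $\operatorname{odd}(T)$ on that multiset. For a metric $\ell$ on $U$, let $\operatorname{match}_\ell(T)$ be the minimum length of a perfect matching on $\operatorname{odd}(T)$.

For edge weights $\lambda$, let $\mu_\lambda$ be the distribution on spanning trees with $\mu_\lambda(T)\propto\prod_{e\in T}\lambda_e$. Edges of weight zero are deleted.

Call $\rho\in(1,2]$ *admissible* if, from any rational $x\in P(U)$, one can compute in deterministic polynomial time weights $\lambda$ on $G_x$ such that $T\sim\mu_\lambda$ satisfies:

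- **(A1)** The expected number of copies of each pair $e$ in $T$ is at most $\rho x_e$.
- **(A2)** For every metric $\ell$ there is a function $\varphi_\ell\ge\operatorname{match}_\ell$ on spanning trees with $\mathbb E[\ell(T)+\varphi_\ell(T)]\le\rho\,\ell(x)$.

Call $\rho$ *strongly admissible* if in addition:

- **(A3)** The expectation of $\varphi_\ell(T)$, conditioned on any feasible choice of edges to include and exclude, can be computed deterministically to additive error $\zeta$, in time polynomial in the input size and $1/\zeta$.

**Fact A** (Karlin, Klein, Oveis Gharan). Some $\rho<3/2-10^{-36}$ is strongly admissible.

See [KKO22, Theorems 1.1 and 6.1] for the bound, and [KKO23, Section 1.1 and the proof of Theorem 1.1] for the conditional expectations. There $\lambda$ reproduces the marginals $x$ up to exponentially small relative error, and $\varphi_\ell(T)$ is the length of an explicit fractional $\operatorname{odd}(T)$-join. The construction depends only on $x$, and it does not use optimality of $x$ for $\ell$.

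Every $\rho\in(3/2,2]$ is strongly admissible for a simpler reason. Take $\lambda$ from [AGMOS], and take the constant $\varphi_\ell=\ell(x)/2$ given by Wolsey's bound [Wol]. So the ratio $3/2+\varepsilon$ does not depend on Fact A.

### Tours with an interface

An *interface* is a triple $\Phi=(I,Q,\mathcal C)$, where $Q\subseteq I\subseteq V$, $|Q|$ is even, and $\mathcal C$ is a partition of $I$. A *$\Phi$-tour* is an edge multiset $F$ such that:

- $\operatorname{odd}(F)=Q$;
- $(V,F)$ is connected after contracting $I$;
- each class of $\mathcal C$ lies in one component of $(V,F)$.

**Fact B** (Traub, Vygen, Zenklusen [TVZ]). Fix $\varepsilon>0$ and a bound on $|I|$. Given an $\alpha$-approximation algorithm for single-criterion metric TSP, a shortest $\Phi$-tour in a graph with nonnegative scalar lengths can be approximated within $\alpha+\varepsilon$. This takes polynomially many calls to the algorithm and polynomial additional time.

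### The general theorem

**Theorem 2.** Let $\rho$ be admissible, and fix $k$ and $\varepsilon>0$. A randomized polynomial-time algorithm computes a $(\rho+\varepsilon)$-approximate Pareto set of tours with probability at least $1/2$. If $\rho$ is strongly admissible, the algorithm can be made deterministic.

Theorem 1 follows from Theorem 2 and Fact A by taking $\varepsilon$ small enough.

## 3. Balancing alternatives

The first lemma is a version of the multi-color Beck–Fiala theorem [BF, DS] that drives [GRW11].

**Lemma 3.** Suppose each of $n$ items $j$ has finitely many alternatives $y_{j,r}\in[0,\theta]^k$ and a probability distribution $(p_{j,r})_r$ on them. In polynomial time one can choose an alternative $r(j)$ for each item so that
$$\sum_j y_{j,r(j)}\le\sum_{j,r}p_{j,r}\,y_{j,r}+k\theta .$$

*Proof.* Compute a vertex of the polytope
$$\Big\{z\ge0:\ \sum_r z_{j,r}=1\ \text{for all }j,\quad \sum_{j,r}z_{j,r}y_{j,r}=\sum_{j,r}p_{j,r}y_{j,r}\Big\}.$$
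It has at most $n+k$ positive entries, so at most $k$ items are fractional. Choose arbitrarily for those items. ∎

The second lemma is the standard link between weighted sums and convex combinations (compare [DY, HRT]). Put $W_N=\{1,\dots,N\}^k$. Note that $\|y\|\le w\cdot y\le N\|y\|$ for all $w\in W_N$ and $y\ge0$.

**Lemma 4.** Let $b\ge0$ and $y_w\ge0$ satisfy $w\cdot y_w\le w\cdot b$ for all $w\in W_N$. Then there is a distribution $p$ on $W_N$, computable by linear programming, with
$$\sum_w p_wy_w\le b+\|b\|/N .$$

*Proof.* Let $u\ge0$ with $\|u\|=1$, and put $w_i=\max\{1,\lceil Nu_i\rceil\}$. Then $Nu\le w\le Nu+1$, so
$$u\cdot y_w\le \frac{w\cdot y_w}{N}\le \frac{w\cdot b}{N}\le u\cdot b+\frac{\|b\|}{N} .$$
Since such a $w$ exists for every $u$, the minimax theorem gives $p$. ∎

Next we mix perfect matchings. Cutting alternating cycles into short pieces is a known device [AFK, CVZ].

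**Lemma 5.** For all $k,m,L$ there is a constant $C$ with the following property. Consider a complete multigraph whose edges have nonnegative cost vectors of norm at most $\Delta\in(0,1]$. Given perfect matchings $M_1,\dots,M_m$ with $\|c(M_r)\|\le L$ and a distribution $p$, one can find in polynomial time a perfect matching $M$ with
$$c(M)\le\sum_r p_r\,c(M_r)+C\sqrt\Delta .$$

*Proof.* First let $m=2$. The disjoint union of $M_1$ and $M_2$ consists of alternating cycles, possibly of length two. List the cycles one after another, each in cyclic order, as pairs $(e_j,e'_j)\in M_1\times M_2$. The edge $e'_j$ meets $e_j$ and $e_{j^+}$, where $j^+$ is the successor of $j$ on its cycle.

Cut the list into consecutive blocks, closing a block as soon as its total norm reaches $\sqrt\Delta$. Each block has norm at most $3\sqrt\Delta$, and there are at most $2L/\sqrt\Delta+1$ blocks. Each block has two alternatives: its $M_1$-edges or its $M_2$-edges. Lemma 3 selects alternatives of total cost at most $p_1c(M_1)+p_2c(M_2)+3k\sqrt\Delta$.

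Two selected edges can meet only if they are $e'_j$ and $e_{j^+}$ with $j$ and $j^+$ in different blocks. A block contains at most two such indices $j$: its last index, and the last index of a cycle that began in an earlier block. Delete the conflicting edges $e'_j$, and complete the remaining matching with equally many arbitrary edges. This adds at most $(4L+2)\sqrt\Delta$, so $C=3k+4L+2$ works.

For larger $m$, merge two matchings according to their relative weights, and give the result their total weight. Its norm is at most $L+k(3k+4L+2)$, so induction on $m$ applies. ∎

## 4. One spanning tree for several objectives

The method of conditional expectations finds a good tree for one function $g$. We have several functions, and they need not be concentrated. We show that a single tree is nevertheless *close* to a good tree for each of them.

The proof combines a sequential entropy coupling, in the spirit of Marton [Mar] and of computational concentration of measure [EMM], with a pessimistic estimator [Rag].

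**Lemma 6.** Fix $m\in\mathbb N$, $L\ge1$ and $\varepsilon\in(0,1)$. There is $\Delta_0>0$ with the following property.

Let $\mu=\mu_\lambda$ be a spanning tree distribution on a connected graph with edge set $E$, and let $a:E\to[0,\Delta_0]$. Let $g_1,\dots,g_m$ be functions on spanning trees with $g_i(T)\ge a(T)$ and $\mathbb E_\mu g_i\le L$. Call a spanning tree $T$ *good* if for every $i$ there is a spanning tree $T_i$ with
$$g_i(T_i)\le\mathbb E_\mu g_i+\varepsilon\qquad\text{and}\qquad a(T\setminus T_i)\le\varepsilon .$$

(a) A tree drawn from $\mu$ is good with probability at least $1/2$.

(b) If the conditional expectations of the $g_i$ can be approximated as in (A3), a good tree can be found in deterministic polynomial time.

*Proof.* We reveal edges gradually in $m+1$ coupled trees.

**Step 1: stability of marginals.** An *assignment* is a map $\sigma:D\to\{0,1\}$ with $D\subseteq E$. It is *feasible* if some spanning tree agrees with it.

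For any assignment $\sigma$, contract the edges of value 1 and delete those of value 0. For $e\notin D$, let $p_e(\sigma)$ be the probability that $e$ belongs to a $\lambda$-weighted random maximal forest of this minor. If $\sigma$ is feasible, then $p_e(\sigma)=\Pr_\mu[e\in T\mid\sigma]$. These numbers are computable by the matrix-tree theorem.

Any two assignments $\sigma,\tau$ on the same set $D$ satisfy
$$\sum_{e\notin D}|p_e(\sigma)-p_e(\tau)|\le|\{f\in D:\sigma(f)\ne\tau(f)\}|. \tag{1}$$
To see this, change one value from 0 to 1. This either identifies two vertices of the minor or leaves it unchanged. By Kirchhoff's formula, $p_e$ is $\lambda_e$ times the effective resistance across $e$, so by Rayleigh monotonicity no $p_e$ increases. The sum of all $p_e$ is the rank of the minor, which drops by at most 1. Now (1) follows by the triangle inequality.

**Step 2: estimators.** We use functions $\hat g_i$ on feasible assignments that satisfy
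$$\hat g_i(\tau)\ge\mathbb E[g_i\mid\tau],\qquad \hat g_i(\emptyset)\le\mathbb Eg_i+\varepsilon/2,\qquad p\,\hat g_i(\tau^1)+(1-p)\,\hat g_i(\tau^0)\le\hat g_i(\tau). \tag{2}$$
Here $\tau^0,\tau^1$ are the extensions of $\tau$ to any one further edge $e$, and $p=p_e(\tau)$. Terms of probability zero are omitted throughout.

For (a), use the exact conditional expectations. For (b), compute them to error $\zeta=\varepsilon/(4|E|+4)$ and add $\zeta(2|E\setminus D|+1)$. This offset drops by $2\zeta$ whenever $D$ gains an edge, which absorbs the errors and gives (2).

Put
$$h_i(\tau)=\max\{0,\ \hat g_i(\emptyset)+\varepsilon/2-\hat g_i(\tau)\}.$$
Then $h_i(\emptyset)=\varepsilon/2$ and $h_i\le L+1$. Moreover,
$$h_i(\tau)>0\quad\Longrightarrow\quad a(\tau^{-1}(1))\le\mathbb E[g_i\mid\tau]\le\mathbb Eg_i+\varepsilon\le L+1. \tag{3}$$

**Step 3: revealing an edge.** A *state* consists of feasible assignments $\sigma,\tau_1,\dots,\tau_m$ on a common set $D$, with $h_i(\tau_i)>0$ for all $i$. Initially $D=\emptyset$.

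To *reveal* an edge $e\notin D$, define
$$p_i=p_e(\tau_i),\qquad \bar h_i=p_ih_i(\tau_i^1)+(1-p_i)h_i(\tau_i^0),\qquad q_i=\frac{p_ih_i(\tau_i^1)}{\bar h_i}.$$
By (2), $\bar h_i\ge h_i(\tau_i)>0$. Draw one uniform $\xi\in(0,1)$. Set $\sigma(e)=1$ exactly when $\xi\le p_e(\sigma)$, and set $\tau_i(e)=1$ exactly when $\xi\le q_i$. The result is again a state.

Let $\kappa_i$ be the relative entropy of Bernoulli$(q_i)$ with respect to Bernoulli$(p_i)$, and let $\tau_i'$ be the new assignment. Then
$$\kappa_i=\mathbb E\ln\frac{h_i(\tau_i')}{\bar h_i}\le\mathbb E\ln h_i(\tau_i')-\ln h_i(\tau_i). \tag{4}$$

Relative entropy dominates squared Hellinger distance, so $z=|\sqrt{q_i}-\sqrt{p_i}|$ satisfies $z^2\le\kappa_i$. Hence, for every $\delta\in(0,1)$,
$$|q_i-p_i|\le 2z\sqrt{q_i}+z^2\le\delta q_i+2\kappa_i/\delta. \tag{5}$$

**Step 4: the schedule.** Choose an integer $\Lambda$ with $L\exp(-\Lambda)\le\varepsilon/4$, and put $R=2\cdot3^\Lambda$. Choose $\delta\in(0,1)$ such that
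$$m\delta\Big(R^2(L+1)+2R\ln\frac{2(L+1)}\varepsilon\Big)\le\frac\varepsilon4. \tag{6}$$
Set $\Delta_0=\delta^2$ and $\theta_j=\Delta_0R^{-j}$. For $j\ge0$, let $E_j=\{e:\theta_{j+1}<a_e\le\theta_j\}$.

Process the nonempty classes in order of increasing $j$. Phase $j$ has $\Lambda|E_j|$ rounds. Each round draws an edge of $E_j$ uniformly and independently, and reveals it unless it is already in $D$. Number the rounds $1,\dots,r^*$, where $r^*\le\Lambda|E|$.

Define $\beta_{r^*}=0$ and, for a round $r$ of phase $j$,
$$\beta_{r-1}=\beta_r+\frac{\beta_r+\theta_j}{|E_j|}.$$
The number $\beta_r$ will pay for the future disagreements caused by one present disagreement. For every round $r$ of phase $j$,
$$\beta_r+\theta_j\le R\,\theta_j. \tag{7}$$
Indeed, going backwards through phase $j$ multiplies $\beta+\theta_j$ by at most $3^\Lambda=R/2$. If $\beta\le\theta_j$ at the end of the phase, then (7) holds throughout it, and $\beta\le R\theta_j$ at its start. Since $R\theta_j\le\theta_{j'}$ for $j'<j$, backward induction proves (7).

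**Step 5: the potential.** Let $\pi_{e,r}$ be the probability that $e$ is not drawn after round $r$. Let $X_i=\{e\in D:\sigma(e)\ne\tau_i(e)\}$. For a state after round $r$, define
$$\Psi_r=\sum_{e\notin D}\pi_{e,r}\,a_e\,p_e(\sigma)+\sum_{i=1}^m(A_i+B_i),$$
where
$$A_i=\sum_{e\in X_i}(a_e+\beta_r),\qquad B_i=\delta R^2\big(L+1-a(\tau_i^{-1}(1))\big)+2\delta R\ln\frac{L+1}{h_i(\tau_i)}.$$
All terms are nonnegative, by (3) and $h_i\le L+1$. Whenever $a_e>0$ we have $\pi_{e,0}\le\exp(-\Lambda)$. Together with $\mathbb E\,a(T)\le L$ and (6), this gives $\Psi_0\le\varepsilon/2$.

We claim that, from every state,
$$\mathbb E\,\Psi_r\le\Psi_{r-1}. \tag{8}$$

The first sum is preserved in expectation. The term of $e$ disappears if $e$ is drawn. If another edge is drawn, $p_e(\sigma)$ is preserved in expectation. Finally, $\pi_{e,r-1}=\pi_{e,r}\Pr[e\text{ is not drawn in round }r]$.

Now fix $i$, and let round $r$ belong to phase $j$. Replacing $\beta_{r-1}$ by $\beta_r$ lowers $A_i$ by
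$$(\beta_r+\theta_j)\,|X_i|/|E_j|. \tag{9}$$
If an edge $e\notin D$ is drawn, it enters $X_i$ with probability $|p_e(\sigma)-q_i|$. So it raises $A_i$ in expectation by at most
$$(\beta_r+\theta_j)\,|p_e(\sigma)-p_e(\tau_i)|+(\beta_r+\theta_j)\,|p_i-q_i| .$$
By (1), the first summand, averaged over the draw, is at most (9).

For the second summand use (5) and (7), together with $\theta_j\le Ra_e$ and $\theta_j\le\delta^2$. It is at most
$$R\theta_j(\delta q_i+2\kappa_i/\delta)\le\delta R^2a_eq_i+2\delta R\,\kappa_i .$$
By (4), revealing $e$ lowers $B_i$ in expectation by at least this amount. This proves (8).

**Step 6: conclusion.** In the final state, let $T_i$ minimize $g_i$ among the trees that agree with $\tau_i$. By (3), $g_i(T_i)\le\mathbb Eg_i+\varepsilon$. The trees $T_i$ need not be computed.

Every tree $T$ that agrees with $\sigma$ satisfies, for all $i$,
$$a(T\setminus T_i)\le Z(T):=a(T\setminus D)+\sum_{l=1}^m a(X_l).$$
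Since $\pi_{e,r^*}=1$, the expectation of $Z(T)$ over $T\sim\mu(\cdot\mid\sigma)$ is at most $\Psi_{r^*}$.

For (a), run the process and complete $\sigma$ to a tree $T\sim\mu(\cdot\mid\sigma)$. Every edge of $T$ is then set with its true conditional probability, so $T$ has law $\mu$. Also $\mathbb EZ\le\Psi_0\le\varepsilon/2$. Markov's inequality gives (a).

For (b), each round has at most $2^{m+1}|E|$ outcomes of positive probability. Move to one that minimizes $\Psi_r$, evaluating the logarithms accurately enough that the total loss over all rounds is at most $\varepsilon/2$. By (8), we end with $\Psi_{r^*}\le\varepsilon$. A tree of minimum $a$-weight among those agreeing with $\sigma$ has $Z(T)\le\varepsilon$, so it is good. ∎

## 5. Instances of small diameter

**Proposition 7.** Let $\rho$ be admissible. For every $k$ and $\varepsilon\in(0,1)$ there are $\eta=\eta(k,\varepsilon)>0$ and a polynomial-time algorithm with the following guarantee.

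The input is a vector $b\in[0,3]^k$ and a multigraph on $U$ in which every two vertices are joined by an edge with $\|c(e)\|\le\eta$. If some closed tour costs at most $b$, then with probability at least $1/2$ the algorithm finds a closed tour of cost at most $\rho b+5\varepsilon$. If $\rho$ is strongly admissible, the algorithm is deterministic and always succeeds.

*Proof.* Put $N=\lceil9k/\varepsilon\rceil$, $W=W_N$ and $\Delta=N\eta$. Let $\Delta_0$ be given by Lemma 6 for $m=|W|$, $L=8kN$ and accuracy $\varepsilon'=\varepsilon/(2N+1)$. Let $C$ be given by Lemma 5 for $m=|W|$ and $L=9kN$. Choose $\eta$ so small that
$$\Delta\le\min\{1,\Delta_0\}\qquad\text{and}\qquad k\Delta+C\sqrt\Delta\le\varepsilon. \tag{10}$$
If $|U|\le2$, a closed tour of norm at most $2\eta$ is immediate. Assume $|U|\ge3$.

For $w\in W$, let $d_w$ be the shortest-path metric of the scalar costs $w\cdot c$. For each pair $e$ of vertices, fix a corresponding shortest path $P_{e,w}$. Then
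$$\|c(P_{e,w})\|\le w\cdot c(P_{e,w})=d_w(e)\le\Delta .$$

**The linear program.** Use the ellipsoid method to find $z_{e,w}\ge0$ such that
$$x=\Big(\sum_w z_{e,w}\Big)_e\in P(U)\qquad\text{and}\qquad\sum_{e,w}z_{e,w}\,c(P_{e,w})\le b+\varepsilon .$$

This program is feasible. Order $U$ by first visits along a closed tour of cost at most $b$. The resulting Hamiltonian cycle $K$ has $d_w(K)\le w\cdot b$ for all $w$. Apply Lemma 4 to $y_w=\sum_{e\in K}c(P_{e,w})$, and set $z_{e,w}=p_w$ for $e\in K$ and $z_{e,w}=0$ otherwise.

For $x_e>0$, put $\bar c(e)=\sum_w(z_{e,w}/x_e)\,c(P_{e,w})$. Then
$$\bar c(x)\le b+\varepsilon,\qquad\|\bar c(e)\|\le\Delta,\qquad w\cdot\bar c(e)\ge d_w(e)\ \text{ for all }w\in W.$$

**The tree.** Compute $\lambda$ from $x$, and define
$$a_e=\|\bar c(e)\|,\qquad g_w(T)=w\cdot\bar c(T)+\varphi_{d_w}(T).$$
Then $g_w(T)\ge a(T)$. Apply (A1) to the nonnegative costs $w\cdot\bar c-d_w$, and apply (A2) to $d_w$. Adding the two bounds gives
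$$\mathbb Eg_w\le\rho\,w\cdot\bar c(x)\le\rho\,w\cdot(b+\varepsilon)\le8kN .$$

Lemma 6 now supplies a good tree $T$, with witnesses $T_w$. It does so with probability at least $1/2$, or deterministically under (A3). This is the only step that may use randomness.

A perfect matching on $\operatorname{odd}(T_w)$, together with $T\triangle T_w$, has odd-degree set $\operatorname{odd}(T)$. By shortcutting,
$$\operatorname{match}_{d_w}(T)\le\operatorname{match}_{d_w}(T_w)+w\cdot\bar c(T\triangle T_w).$$
Also $\bar c(T)=\bar c(T_w)+\bar c(T\setminus T_w)-\bar c(T_w\setminus T)$. Therefore, for every $w\in W$,
$$\begin{aligned}
w\cdot\bar c(T)+\operatorname{match}_{d_w}(T)&\le g_w(T_w)+2\,w\cdot\bar c(T\setminus T_w)\\
&\le\mathbb Eg_w+(2N+1)\varepsilon'\\
&\le w\cdot(\rho b+3\varepsilon).
\end{aligned} \tag{11}$$

**The matching.** Consider the complete multigraph on $\operatorname{odd}(T)$ that has one edge for each path $P_{e,w}$. For each $w$, let $M_w$ be a minimum $d_w$-length perfect matching, realized by the edges $P_{e,w}$.

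By (11), Lemma 4 applies to the vectors $\bar c(T)+c(M_w)$. Since $\|\rho b+3\varepsilon\|\le9k$, it gives a distribution $p$ with
$$\bar c(T)+\sum_wp_w\,c(M_w)\le\rho b+4\varepsilon .$$
Inequality (11) also gives $\|c(M_w)\|\le9kN$. So Lemma 5 yields one perfect matching $M$ with $c(M)\le\sum_wp_wc(M_w)+C\sqrt\Delta$.

**The tour.** By Lemma 3, we can choose one path $P_{e,w}$ for each edge $e$ of $T$, with total cost at most $\bar c(T)+k\Delta$. These paths and the paths of $M$ form a connected spanning multigraph with even degrees. By (10), its cost is at most $\rho b+5\varepsilon$. ∎

## 6. Decomposing an instance

Let $d$ be the shortest-path metric of $G$ for the lengths $\|c(e)\|$. Diameters refer to $d$. The next lemma uses region growing [LR] at two scales.

**Lemma 8.** Fix $k$ and $\gamma,\eta>0$. There are a constant $K$ and a polynomial-time computable family of partitions of $V$ with the following property. For every tour $H$ with $\|c(H)\|\le k$, some partition in the family satisfies:

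1. It has at most $K$ parts, and at most $K$ edges of $H$ join different parts.
2. At most $k/\gamma$ parts are designated *compact*. Each compact part $U$ satisfies $(\partial_H(U)+1)\operatorname{diam}(U)\le\eta$.
3. Every other part $U$ is *light*, meaning $\|c(H[U])\|\le\gamma$.

*Proof.* Let $B(v,r)=\{u:d(v,u)\le r\}$ and $n_v(r)=\partial_H(B(v,r))$. An edge $e=uu'$ leaves $B(v,r)$ for an interval of radii of length $|d(v,u)-d(v,u')|\le\|c(e)\|$. Hence
$$\int_0^\infty n_v(r)\,dr\le k. \tag{12}$$

To *carve* a ball means to make its unassigned vertices a new part, if there are any. Every edge that leaves a part leaves either its own ball or an earlier one.

Fix $r_0>0$ with $\ln\frac{\eta}{16r_0}\ge\frac{4k^2}{\gamma\eta}$. Call a vertex $v$ *heavy* if $\|c(H[B(v,2r_0)])\|>\gamma$.

**Compact parts.** Let $S$ be a maximal set of heavy vertices with pairwise distances greater than $4r_0$. Their balls of radius $2r_0$ are disjoint, so $|S|\le k/\gamma$.

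Some $r\in[4r_0,\eta/4]$ satisfies
$$r\sum_{v\in S}n_v(r)\le\eta/4 .$$
Otherwise the integral of $\sum_{v\in S}n_v$ over this interval would exceed
$$\frac\eta4\ln\frac{\eta}{16r_0}\ge \frac{k^2}{\gamma}\ge k|S|,$$
contradicting (12).

Carve the balls $B(v,r)$ for $v\in S$, and designate the resulting parts compact. Each such part satisfies
$$(\partial_H(U)+1)\operatorname{diam}(U)\le\Big(\frac{\eta}{4r}+1\Big)\,2r\le\eta .$$
By maximality of $S$, every heavy vertex is now assigned.

**Light parts.** Let $S'$ be a maximal set of unassigned vertices with pairwise distances greater than $r_0$. The walk $H$ visits all of them, so $|S'|\le1+k/r_0$. By (12), some $r'\in[r_0,2r_0]$ satisfies
$$\sum_{v\in S'}n_v(r')\le k|S'|/r_0 .$$

Carve the balls $B(v,r')$ for $v\in S'$. They cover all remaining vertices. Their centers are not heavy, so the new parts are light.

**Counting.** There are at most $|S|+|S'|$ parts and at most $\eta/(16r_0)+k|S'|/r_0$ crossing edges. Both numbers are bounded by a constant.

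The partition is determined by two vertex sequences of bounded length and two radii. Each radius can be rounded down to a value of $d$ without changing any ball. So all candidate partitions can be enumerated in polynomial time, without knowing $H$. ∎

## 7. Proof of Theorem 2

Let $\varepsilon\in(0,1)$. We obtain the ratio $(1+\varepsilon)(\rho+13\varepsilon)$, which suffices after rescaling $\varepsilon$. Set
$$\alpha=\rho+\varepsilon\le3,\quad N=\lceil3k/\varepsilon\rceil,\quad\gamma=\frac{\varepsilon}{3kN},\quad\varepsilon_1=\frac{\varepsilon\gamma}k,\quad\eta=\min\{\varepsilon_1,\eta(k,\varepsilon_1)\}.$$

**Subroutines.** Apply (A2) to an optimum of the subtour LP. This gives a single-criterion TSP algorithm with expected ratio $\rho$. By Markov's inequality and repetition, it achieves $\rho+\varepsilon/2$ with exponentially small failure probability. Under (A3), conditional expectations achieve this ratio deterministically.

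Fact B therefore gives an $\alpha$-approximation for $\Phi$-tours with bounded interface. The success probability in Proposition 7 can also be amplified by repetition. We make only polynomially many subroutine calls, so we may assume that all of them meet their guarantees.

**Normalization.** Fix a tour $H$ to be approximated. We may assume it uses each edge at most twice, since two copies of an edge used at least three times can be removed. Each $c_i(H)$ is then either zero or between the smallest positive $c_i(e)$ and $2c_i(E)$. So we can enumerate polynomially many vectors $B$, one of which satisfies
$$c(H)\le B\le(1+\varepsilon)c(H).$$

If $B_i=0$, delete all edges with $c_i(e)>0$. Otherwise divide $c_i$ by $B_i$. Now $c(H)\le1$, and it suffices to output a tour of cost at most $\rho+13\varepsilon$.

For every two vertices $u,v$, add a *link*: a new edge whose cost vector is that of a shortest $u$–$v$ path for $\|c\|$. Its norm is $d(u,v)$. At the end we replace each link by its path, which turns a tour into a tour of the same cost.

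**Interfaces.** Take the partition from Lemma 8, and let $X$ be the multiset of edges of $H$ between different parts. For each part $U$, define $\Phi_U=(I_U,Q_U,\mathcal C_U)$ as follows.

- $I_U$ consists of the vertices of $U$ that are incident to $X$ or belong to $\{s,t\}$.
- $Q_U=\operatorname{odd}(H[U])$, which is a subset of $I_U$.
- $\mathcal C_U$ is the partition of $I_U$ induced by the components of $(U,H[U])$.

Every component of $(U,H[U])$ meets $I_U$, so $H[U]$ is a $\Phi_U$-tour in $G[U]$. Moreover, $|I_U|\le2K+2$.

Conversely, suppose $F_U$ is any $\Phi_U$-tour in $G[U]$, for each part $U$. Then $F=X+\sum_UF_U$ is a tour. It has the same degree parities as $H$. Every vertex is connected to an interface vertex. Any two interface vertices are connected in $F$, because they are connected in $H$, and $F$ preserves both $X$ and the connections recorded in each $\mathcal C_U$.

The algorithm enumerates the partition, the designation of its parts, the multiset $X$ and the interfaces. There are polynomially many possibilities. Consider the correct one.

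**Light parts.** For each light part $U$ and each $w\in W_N$, compute an $\alpha$-approximate $\Phi_U$-tour $F_{U,w}$ for the lengths $w\cdot c$. Then
$$\|c(F_{U,w})\|\le w\cdot c(F_{U,w})\le\alpha\,w\cdot c(H[U])\le3N\gamma .$$

Apply Lemma 4 with $y_w=\sum_{U\text{ light}}c(F_{U,w})$ and $b=\alpha\sum_{U\text{ light}}c(H[U])$. Since $\|b\|\le3k$, we obtain a distribution $p$ with $\sum_wp_wy_w\le b+\varepsilon$.

Now apply Lemma 3, with the light parts as items and the vectors $c(F_{U,w})$ as alternatives. Its error is $3kN\gamma=\varepsilon$. So there is a choice $F_U=F_{U,w(U)}$ with
$$\sum_{U\text{ light}}c(F_U)\le\alpha\sum_{U\text{ light}}c(H[U])+2\varepsilon. \tag{13}$$
The algorithm tries all of the at most $N^{kK}$ choices.

**Compact parts.** Let $U$ be compact and put $q=\partial_H(U)$. The walk $H$ has at most $q/2+1$ maximal subwalks inside $U$. Join them cyclically by links. These links have total norm at most $(q+1)\operatorname{diam}(U)\le\eta\le\varepsilon_1$. So $G[U]$ has a closed tour of cost at most $c(H[U])+\varepsilon_1$.

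Among the constantly many vectors in $\varepsilon_1\mathbb Z^k\cap[0,3]^k$, guess $b_U$ with
$$c(H[U])+\varepsilon_1\le b_U\le c(H[U])+2\varepsilon_1 .$$
All links inside $U$ have norm at most $\eta$. Proposition 7, with accuracy $\varepsilon_1$, returns a closed tour of $G[U]$ of cost at most
$$\rho b_U+5\varepsilon_1\le\rho\,c(H[U])+9\varepsilon_1 .$$

Since $|Q_U|\le q+2$, we can pair up $Q_U$ by links of total norm at most $\eta$. Adding them gives a connected spanning multigraph $F_U$ on $U$ with $\operatorname{odd}(F_U)=Q_U$. In particular, $F_U$ is a $\Phi_U$-tour, and $c(F_U)\le\rho\,c(H[U])+10\varepsilon_1$.

There are at most $k/\gamma$ compact parts, so
$$\sum_{U\text{ compact}}c(F_U)\le\rho\sum_{U\text{ compact}}c(H[U])+10\varepsilon. \tag{14}$$

**Output.** For every combination of guesses, the algorithm forms $F=X+\sum_UF_U$ and outputs it if it is a tour. Guesses for which a subroutine is inapplicable or returns nothing are discarded. The total running time is polynomial.

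For the correct guesses, (13) and (14) give
$$c(F)\le\alpha\,c(H)+12\varepsilon\le\rho+13\varepsilon .$$
In the original units, $c(F)\le(1+\varepsilon)(\rho+13\varepsilon)\,c(H)$. Since $H$ was arbitrary, this proves Theorem 2, and hence Theorem 1. ∎

## 8. Remarks

Selecting the best tour of the output gives a deterministic $(3/2-10^{-36})$-approximation for any efficiently computable monotone norm of the $k$ costs. This includes min–max TSP with a fixed number of cost scenarios.

The exponent of the running time is a very large function of $k$ and the accuracy. Also, Theorem 2 transfers guarantees of weighted spanning tree algorithms, not of arbitrary TSP algorithms. This restriction is needed only in Proposition 7, and I do not know whether it can be removed.

## References

- **[AFK]** S. Arora, A. Frieze, H. Kaplan. A new rounding procedure for the assignment problem with applications to dense graph arrangement problems. *Math. Program.* 92, 2002.
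- **[AGMOS]** A. Asadpour, M. Goemans, A. Mądry, S. Oveis Gharan, A. Saberi. An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem. *Oper. Res.* 65, 2017.
- **[BF]** J. Beck, T. Fiala. "Integer-making" theorems. *Discrete Appl. Math.* 3, 1981.
- **[CVZ]** C. Chekuri, J. Vondrák, R. Zenklusen. Multi-budgeted matchings and matroid intersection via dependent rounding. SODA 2011.
- **[DS]** B. Doerr, A. Srivastav. Multicolour discrepancies. *Combin. Probab. Comput.* 12, 2003.
- **[DY]** I. Diakonikolas, M. Yannakakis. Succinct approximate convex Pareto curves. SODA 2008.
- **[EMM]** O. Etesami, S. Mahloujifar, M. Mahmoody. Computational concentration of measure: optimal bounds, reductions, and more. SODA 2020. arXiv:1907.05401.
- **[GKL]** L. Gurvits, N. Klein, J. Leake. From trees to polynomials and back again: new capacity bounds with applications to TSP. ICALP 2024. arXiv:2311.09072.
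- **[GRW09]** C. Glaßer, C. Reitwießner, M. Witek. Improved and derandomized approximations for two-criteria metric traveling salesman. ECCC TR09-076, 2009; Revision 1, 2010.
- **[GRW11]** C. Glaßer, C. Reitwießner, M. Witek. Applications of discrepancy theory in multiobjective approximation. arXiv, July 2011.
- **[HRT]** S. Helfrich, S. Ruzika, C. Thielen. Efficiently constructing convex approximation sets in multiobjective optimization problems. arXiv:2305.15166.
- **[KKO21]** A. Karlin, N. Klein, S. Oveis Gharan. A (slightly) improved approximation algorithm for metric TSP. STOC 2021. arXiv:2007.01409.
- **[KKO22]** A. Karlin, N. Klein, S. Oveis Gharan. A (slightly) improved bound on the integrality gap of the subtour LP for TSP. FOCS 2022. arXiv:2105.10043.
- **[KKO23]** A. Karlin, N. Klein, S. Oveis Gharan. A deterministic better-than-3/2 approximation algorithm for metric TSP. IPCO 2023. arXiv:2212.06296.
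- **[L+]** H. Li, J. Li, W. Li, R. Xie, X. Yang. Approximating the rural postman problem below 3/2. arXiv:2608.27607.
- **[LR]** T. Leighton, S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. *J. ACM* 46, 1999.
- **[Mar]** K. Marton. Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. *Ann. Probab.* 24, 1996.
- **[MR]** B. Manthey, L. S. Ram. Approximation algorithms for multi-criteria traveling salesman problems. *Algorithmica* 53, 2009. arXiv:cs/0606040.
- **[Rag]** P. Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. *J. Comput. Syst. Sci.* 37, 1988.
- **[TVZ]** V. Traub, J. Vygen, R. Zenklusen. Reducing path TSP to TSP. STOC 2020. arXiv:1907.10376.
- **[Wol]** L. Wolsey. Heuristic analysis, linear programming and branch and bound. *Math. Program. Study* 13, 1980.
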